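# Poisson–Dirichlet cycles and off-diagonal long-range order in the interacting mean-field Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, König and Vogel proved off-diagonal long-range order (ODLRO) and a Poisson–Dirichlet law for the long Feynman cycles of a trapped Bose gas without interaction. We prove such a theorem for the gas with a positive-definite mean-field pair interaction. The interaction need not be small. Under a non-degeneracy condition on the limiting self-consistent potential, the mass in macroscopic cycles equals the condensate fraction, and we identify the law of these cycles. The result covers condensates on spheres and condensates fragmented between several wells. The proof combines a new canonical free-energy bound with an eigenvalue inequality that holds for every Hubbard–Stratonovich field.

## 1. Setting and results

### 1.1 The model

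Let $d\ge2$. Consider $N$ bosons in an open connected set $\Omega\subset\mathbb R^d$, with Dirichlet boundary conditions and Hamiltonian
$$H_N=\sum_{j=1}^N\big(-a\Delta_j+w(x_j)\big)+\frac1N\sum_{i<j}v(x_i-x_j).$$
A fixed inverse temperature can be absorbed into $a,w,v$, so we set it equal to 1. We assume throughout:

- $w:\overline\Omega\to[0,\infty]$ is continuous, finite on $\Omega$, and has compact sublevel sets. Also $\min w=0$ and $\int_\Omega e^{-uw}<\infty$ for all $u>0$.
- $v(x)=\int e^{\mathrm i\xi\cdot x}\,\hat v(d\xi)$ for an even measure $\hat v\ge0$ with $\int(1+|\xi|^2)\,d\hat v<\infty$.
- $a=a_N=\hbar^2>0$ is bounded, either $a\to0$ or $\inf a>0$, and $\chi=\lim Na^{d/2}\in[0,\infty]$ exists.

We also allow $\Omega=\mathbb T^d$ with $w=0$ and periodic $v$. Gaussian kernels are then replaced by their periodisations.

Let $Z_N=\operatorname{Tr}_+e^{-H_N}$ be the bosonic partition function. Let $\gamma_N$ be the one-particle density matrix of the canonical Gibbs state, with trace $N$. ODLRO means that the operator norm $\|\gamma_N\|$ is of order $N$.

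The Feynman permutation $\pi\in S_N$ has law
$$\mathbb P_N(\pi)=\frac{\operatorname{Tr}(\mathcal U_\pi e^{-H_N})}{N!\,Z_N},$$
where $\mathcal U_\pi$ permutes the coordinates. Let $X_\ell$ be its number of cycles of length $\ell$, and let $L_1\ge L_2\ge\cdots$ be its cycle lengths. PD(1) is the law of the decreasing rearrangement of $Y_1,(1-Y_1)Y_2,\dots$, with $Y_j$ independent and uniform on $[0,1]$. The symbol $\Rightarrow$ denotes convergence of finite-dimensional distributions.

### 1.2 Previous results

**Ideal gases.** For $v=0$ and traps that are asymptotically homogeneous at their minimum, Bai, König and Vogel [BKV] found the threshold $\rho_w=\sum_\ell(4\pi\ell)^{-d/2}\int e^{-\ell w}$. For $\chi>\rho_w$ they proved ODLRO and the PD(1) law, and for $\chi<\rho_w$ exponential decay of $\gamma_N(x,y)$. They also identified the free energy and the microscopic cycle densities. They left the interacting case open, announcing work on its free energy that does not include ODLRO.

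For the ideal gas in a box see [BU, KVZ]. Sun [Su] classified the macroscopic cycle laws of ideal gases by their low-lying spectrum. His results show that PD(1) needs a spectral hypothesis even without interaction.

**Interacting mean-field gases.** Deuchert and Seiringer [DS] proved condensation for $d=3$, $a=N^{-2/3}$ and $w=\omega^2|x|^2/4$, under the condition $\|D^2v\|_\infty<\omega^2/2$. They showed that Hartree theory gives the free energy up to $O(N^{1/3})$. In their Remark 6 they expect condensation near a sphere when the effective potential is concave at the origin. The grand-canonical state on $\mathbb T^3$ is described precisely in [DNN, DNR]. Bae and Seok [BS] study the limiting variational problem with Coulomb interaction. These results do not concern cycles.

**Cycles with interaction.** Long cycles are understood for energies that depend only on the particle number or on the loop lengths [BCMP, DV]. Macroscopic loops are known to exist in certain interacting lattice models [QT]. In the thermodynamic limit, a different regime, [Kö] gives a loop formula for the free energy, and [OA] announces condensation for dilute hard spheres.

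To my knowledge, the law of the macroscopic cycles has not been determined for any Bose gas with a position-dependent pair interaction.

### 1.3 The effective problems

Put $b(x)=1/(e^x-1)$. For a finite signed measure $m$ put $D(m)=\iint v(x-y)\,m(dx)m(dy)\ge0$. The Hartree equation asks for a probability density $\rho_N$ and a number $\mu_N$ with
$$V_N=w+v*\rho_N-\mu_N,\qquad h=-a\Delta+V_N>0,\qquad b(h)(x,x)=N\rho_N(x).\tag{1}$$
Fix a solution that has all the symmetries of $(\Omega,w,v)$. Let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of $h$, and set
$$R(E)=\#\{j:\lambda_j\le E\},\qquad t_u=\operatorname{Tr}e^{-uh},\qquad \log\Xi=\sum_{\ell\ge1}t_\ell/\ell .$$
Thus $\sum_\ell t_\ell=N$. Define the Hartree free energy and its error by
$$F_N^{\rm H}=\mu_NN-\tfrac N2D(\rho_N)-\log\Xi,\qquad \delta=\delta_N=-\log Z_N-F^{\rm H}_N+\tfrac12v(0).$$

If $a\to0$ and $\chi>0$, the limiting problem asks for a probability measure $\rho$ on $\overline\Omega$, a measure $\kappa\ge0$ and a number $\mu$ with
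$$\begin{gathered}V=w+v*\rho-\mu\ge0,\qquad \int V\,d\kappa=0,\\ \rho=\sum_{\ell\ge1}\rho^{(\ell)}+\kappa,\qquad \rho^{(\ell)}=\frac{1_\Omega\, e^{-\ell V}}{\chi(4\pi\ell)^{d/2}}\,dx .\end{gathered}\tag{2}$$
Lemma 4 solves (1) and (2). Let $\alpha_\ell$ be the mass of $\rho^{(\ell)}$. If $\chi=0$ put $\alpha=(1,0,0,\dots)$, and if $\inf a>0$ put $\alpha=0$. In all cases set
$$g=1-\sum_\ell\alpha_\ell .$$
For $v=0$ and $\rho_w<\infty$ this is $(1-\rho_w/\chi)_+$.

### 1.4 Results

Constants $c,C>0$ do not depend on $N$, and estimates are for large $N$.

**Theorem 1 (all traps and all couplings).**

(a) $0\le\delta_N=o(N)$. If $a\to0$ and $\chi>0$, then $-N^{-1}\log Z_N\to\mu-\frac12D(\rho)-\sum_\ell\alpha_\ell/\ell$.

(b) $\ell X_\ell/N\to\alpha_\ell$ in probability, for every $\ell$.

(c) $\limsup\|\gamma_N\|/N\le g$. In particular there is no ODLRO when $g=0$, including at criticality.

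(d) If $\chi=0$ or $\min V>0$, then $\gamma_N(x,y)\le Ca^{-d/2}e^{-c|x-y|/\sqrt a}$ and $\|\gamma_N\|\le C$.

Put $q=a+N^{-2/3}$ and consider two conditions on the one-body operator $h$:
$$\text{(S1)}\quad R(E)\le C(1+NE^{3/2})\ \text{ for }0<E\le1,\qquad\qquad\text{(S2)}\quad\lambda_1\ge cq .$$

**Theorem 2 (one condensate).** Assume $g>0$, (S1) and (S2), and let $\phi$ be the ground state of $h$. Then
$$\big\|N^{-1}\gamma_N-g|\phi\rangle\langle\phi|\big\|\to0,\qquad \big(L_j/(gN)\big)_{j\ge1}\Rightarrow\mathrm{PD}(1).$$
When $g>0$, conditions (S1) and (S2) hold in each of these cases:

1. $\inf a>0$, with arbitrary $w$ and $v$.
2. $\Omega=\mathbb T^d$ and $d\ge3$, with arbitrary $v$.
3. $\Omega\subset\mathbb R^d$, $d\ge3$, $v=0$, and the two lowest eigenvalues of $-a\Delta+w$ satisfy $\epsilon_1\ge(1+c)\epsilon_0$.

Case 3 includes boxes and the asymptotically homogeneous traps of [BKV], by their spectral scaling lemma (Lemma 2.1).

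For interacting trapped gases we give a condition on the limit (2) alone. Call $\mathcal C=\{V=0\}$ *non-degenerate* if $\mathcal C\subset\Omega\subset\mathbb R^d$, $w$ is $C^2$ near $\mathcal C$, and one of the following holds:

- $\mathcal C$ is finite and $D^2V>0$ on $\mathcal C$.
- $d=3$, the data $(\Omega,w,v)$ are rotation invariant, and $\mathcal C$ is a finite union of centred spheres (radius 0 allowed) on which $\partial_r^2V>0$.

**Theorem 3 (interacting trapped gas).** Assume $a\to0$, $g>0$, and that $\mathcal C$ is non-degenerate, with components $\mathcal C_1,\dots,\mathcal C_k$. If $k\ge2$, assume also that $\chi<\infty$ and that $\hat v$ has a strictly positive density. Put $g_i=\kappa(\mathcal C_i)$.

(a) There are orthonormal functions $\phi_i=\phi_{i,N}$, with $\phi_i^2$ concentrating on $\mathcal C_i$, such that
$$\Big\|N^{-1}\gamma_N-\sum_ig_i|\phi_i\rangle\langle\phi_i|\Big\|\to0 .$$

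(b) $(L_j/N)_j$ converges in the sense of $\Rightarrow$ to the decreasing rearrangement of $(g_iP^{(i)}_j)_{i,j}$, where $P^{(1)},\dots,P^{(k)}$ are independent PD(1) sequences.

(c) If $\mathcal C$ is finite, then $\delta_N\asymp\log N$.

Since $\sum_\ell\alpha_\ell+g=1$, cycles of intermediate length carry no mass in Theorems 2 and 3.

**What is new.** The main new statements are the cycle laws for $v\ne0$. They are new even in the setting of [DS], where $V$ is uniformly convex and $\mathcal C$ is one point. Theorem 3(a) needs neither a harmonic trap nor the Hessian condition. Section 9 gives examples with a spherical and with a fragmented condensate.

At fixed temperature in the condensed phase, Theorem 3(c) replaces the error $O(N^{1/3})$ of [DS] by its exact order. Remark 4 of [DS] suggests that the exchange term forces $N^{1/3}$. Estimate (12) below shows that this term is smaller for $C^2$ interactions.

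For degenerate $\mathcal C$, I obtain the macroscopic law only under (S1) and (S2).

**Borrowed tools.** The loop representation is from [Gi, ACK, BKV]. Completing the square around the Hartree density is standard; see [DS]. For Hubbard–Stratonovich representations of Bose gases see [FKSS]. Problem (2) is analogous to those in [DS, BS].

## 2. The Hartree problem

We use the Golden–Thompson bound
$$t_u\le(4\pi au)^{-d/2}\int_\Omega e^{-uV_N}.\tag{3}$$
We also use the Hoffmann-Ostenhof inequality [HO]: if an operator $\Gamma\ge0$ has density $\varrho(x)=\Gamma(x,x)$, then
$$\langle\sqrt\varrho,h\sqrt\varrho\rangle\le\operatorname{Tr}h\Gamma.\tag{4}$$

**Lemma 4.** Equation (1) has a symmetric solution, and $t_\ell/N\to\alpha_\ell$. Moreover:

(i) If $\chi>0$, then $\mu_N$ is bounded, $(\rho_N)$ is tight, and $\operatorname{Tr}hb(h)\le t_{1/2}\le CN$. If $\chi=0$, then $\min V_N\to\infty$.

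(ii) If $a\to0$ and $\chi>0$, then (2) has a solution, and $V$, $\mu$ and $D(\rho)$ are unique. If $\hat v$ has a strictly positive density, $\rho$ is unique. We have $\mu_N\to\mu$ and $D(\rho_N-\rho)\to0$. Also $V_N-V\to0$ uniformly with two derivatives, and $N^{-1}e^{-\ell h}(x,x)\to\rho^{(\ell)}$ in $L^1$.

*Proof.* Given a probability density $\varrho$, exactly one $\mu$ makes $h_\varrho=-a\Delta+w+v*\varrho-\mu$ positive with $\operatorname{Tr}b(h_\varrho)=N$. Positivity forces $\mu\le C$. The map $\varrho\mapsto N^{-1}b(h_\varrho)(x,x)$ is continuous in $L^1$ and preserves symmetries.

By (3), (4) and $xb(x)\le e^{-x/2}$, the square roots of its values are bounded in the form domain of $-a\Delta+w$, for fixed $N$. This domain embeds compactly in $L^2$. Schauder's theorem gives a symmetric fixed point.

(i) Let $\chi>0$. If $\mu_N\to-\infty$ along a subsequence, then (3) gives $N=\sum t_\ell=o(a^{-d/2})$, which is false. So $\mu_N$ is bounded, and (3) gives $t_{1/2}\le CN$. Hence $\int w\rho_N\le C$, which gives tightness. If $\inf a>0$, then (3) also gives $t_\ell\le C$, so $t_\ell/N\to0$.

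If $\chi=0$, then $\mu_N\to-\infty$. Otherwise the Feynman–Kac formula would give $t_1\ge ca^{-d/2}\gg N$ along a subsequence. Thus $\min V_N\to\infty$ and $t_1\sim N$.

(ii) Pass to a subsequence with $\mu_N\to\mu$ and $\rho_N\to\rho$ weakly. Dominated convergence in Fourier space gives $D(\rho_N-\rho)\to0$ and the stated convergence of $V_N$. Since $h>0$ and $a\to0$, we have $V\ge0$.

By Feynman–Kac, $(4\pi a\ell)^{d/2}e^{-\ell h}(x,x)\to e^{-\ell V(x)}$ on $\Omega$. By (3) and Scheffé's lemma this holds in $L^1$. So $\kappa=\rho-\sum\rho^{(\ell)}\ge0$. Next,
$$\int V_N\sum_{\ell>J}e^{-\ell h}(x,x)\,dx\le\operatorname{Tr}\big[he^{-Jh}b(h)\big]\le t_J .$$
Lower semicontinuity gives $\int V\,d\kappa\le\alpha_J$ for all $J$, so $\int V\,d\kappa=0$.

For two solutions of (2),
$$0\le D(\rho-\rho')=\sum_\ell\int(V-V')\,d(\rho^{(\ell)}-\rho'^{(\ell)})-\int V'd\kappa-\int Vd\kappa' .$$
Every term on the right is nonpositive, so all vanish. Thus $\rho$ and $\rho'$ have the same Fourier transform $\hat v$-almost everywhere, and $V-V'$ is constant. The constant is zero: for $\chi<\infty$ use the term $\ell=1$, and for $\chi=\infty$ use $\min V=\min V'=0$. Uniqueness gives convergence of the whole sequence. ∎

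Put
$$N_E=\sum_{\lambda_j\le E}b(\lambda_j),\qquad T_J=\sum_{\ell>J}t_\ell=\sum_je^{-J\lambda_j}b(\lambda_j).$$
Then
$$T_J-e^{-JE}N\le N_E\le e^{JE}T_J,\qquad\lim_{J\to\infty}\lim_{N\to\infty}T_J/N=g.\tag{5}$$

## 3. Comparison with the Hartree ideal gas

Let $Q=\frac1{2N}D\big(\sum_j\delta_{x_j}-N\rho_N\big)\ge0$ and $K=\sum_jh^{(j)}+Q$, where $h^{(j)}$ acts on $x_j$. Expanding the square gives $K=H_N+\frac12v(0)-\mu_NN+\frac N2D(\rho_N)$. Hence
$$\operatorname{Tr}_+e^{-K}=\Xi\,e^{-\delta}.$$

Let $\mathbb W^\ell_{x,x}$ be the unnormalised bridge measure of duration $\ell$ for the generator $a\Delta$, killed outside $\Omega$. Let $\mathsf P$ be the law of the Poisson process $\eta$ of loops with intensity
$$\nu(d\omega)=\sum_{\ell\ge1}\frac1\ell\int dx\,\mathbb W^\ell_{x,x}(d\omega)\,e^{-\int_0^\ell V_N(\omega(u))du}.$$
Write $\ell(\omega)$ for the length of a loop, and put
$$\mathfrak N=\sum_{\omega\in\eta}\ell(\omega),\qquad\eta_u=\sum_{\omega\in\eta}\sum_{j=0}^{\ell(\omega)-1}\delta_{\omega(j+u)},\qquad\mathcal Q=\frac1{2N}\int_0^1D(\eta_u-N\rho_N)\,du .$$
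The Feynman–Kac formula, with permutations grouped by cycles, shows that
$$d\mathbb P_N=e^{\delta}e^{-\mathcal Q}\,1\{\mathfrak N=N\}\,d\mathsf P\tag{6}$$
is a probability measure whose loop lengths are the Feynman cycle lengths. Under it, each $\eta_u$ has the law of the particle positions in the Gibbs state. In particular $\delta\ge0$.

Dropping $Q\ge0$ in the Feynman–Kac formula for $\gamma_N$, and summing over the length $r$ of the open path, gives
$$0\le\gamma_N(x,y)\le e^\delta\sum_{r=1}^Ne^{-rh}(x,y)\,\mathsf P(\mathfrak N=N-r).\tag{7}$$

**Lemma 5.** Let $0\le f(\omega)\le\ell(\omega)1\{\ell(\omega)\le M\}$ and $F=\sum_{\omega\in\eta}f(\omega)$. For $0<\varepsilon\le1$,
$$\mathbb P_N\big(|F-\mathsf EF|>\varepsilon N\big)\le2e^{\delta-\varepsilon^2N/(4M)}.$$

*Proof.* For $|s|\le1/M$ we have $\log\mathsf Ee^{s(F-\mathsf EF)}\le s^2\int f^2d\nu\le s^2MN$. Take $s=\pm\varepsilon/(2M)$ and use (6). ∎

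**Lemma 6.** Suppose $E\to0$ and $NE\gg1+\delta$. Let $P_0=1(h\le E)$. Then
$$\operatorname{Tr}P_0\gamma_N=N_E+o(N),\qquad\|\gamma_N-P_0\gamma_NP_0\|=o(N).$$

*Proof.* Let $B$ be bounded and self-adjoint with $h-B>0$. The Peierls–Bogoliubov inequality bounds $\operatorname{Tr}B\gamma_N$ by $\log\operatorname{Tr}_+e^{-K+\sum_jB^{(j)}}-\log\operatorname{Tr}_+e^{-K}$. In the first trace, drop $Q$ and sum over all particle numbers. This gives
$$\operatorname{Tr}B\gamma_N\le\delta+\int_0^1\operatorname{Tr}\big[B\,b(h-uB)\big]du .$$

Put $P=1-P_0$. Take $B=\pm sP$ with $(1+\delta)/N\ll s\ll E$. Since $b(x\pm s)/b(x)\to1$ uniformly for $x\ge E$, we obtain $\operatorname{Tr}P\gamma_N=\operatorname{Tr}Pb(h)+o(N)$. This is the first claim.

Now take $B=\frac E2|\psi\rangle\langle\psi|$ for a unit vector $\psi\in\operatorname{Ran}P$. The integral is at most $\frac E2b(E/2)\le1$. Hence $\|P\gamma_NP\|\le2(1+\delta)/E=o(N)$. Cauchy–Schwarz bounds the off-diagonal blocks. ∎

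## 4. The free-energy bound

We merge all low Hartree modes into a single wave function with the same density. By (4) this costs no energy, and it removes the large exchange terms between these modes.

**Proposition 7.** Let $g>0$. Let $E=E_N\in(0,1]$ satisfy $NE\to\infty$ and $N_E\ge gN/2$. Put $R=R(E)\ge1$ and
$$\Lambda=1+N^{-1}\sum_{\lambda_j>E}b(\lambda_j)^2\le1+1/E .$$
Then, with $C$ independent of the sequence $E$,
$$\delta\le C\Big[R\log\Big(2+\frac NR\Big)+\frac{a+R/N}{E^2}+\Lambda\Big].\tag{8}$$

*Proof.* **The trial state.** Let $\Gamma=b(h)1(h>E)$. Let $\psi\ge0$ be the unit vector such that $N_E\psi^2$ is the density of $b(h)-\Gamma$. By (4) and $xb(x)\le1$,
$$\langle\psi,h\psi\rangle\le\min(E,R/N_E),\qquad\|\Gamma\|\le1/E,\qquad\Gamma\le h/E^2 .\tag{9}$$
Put $P^\perp=1-|\psi\rangle\langle\psi|$ and diagonalise
$$\tilde\Gamma=P^\perp\Gamma P^\perp=\sum_{j\ge1}m_j|u_j\rangle\langle u_j|,\qquad m_1\ge m_2\ge\dots>0.$$
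Set $u_0=\psi$. We have $\|\tilde\Gamma-\Gamma\|_1\le2/E$. Interlacing gives
$$b(\lambda_{R+j})\le m_j\le b(\lambda_{R+j-1}).\tag{10}$$

Let $\mathbf P$ be the law of independent geometric variables $n_j\in\{0,1,\dots\}$ with means $m_j$, $j\ge1$. Put $n_0=N-\sum_{j\ge1}n_j$ and $A=\{n_0\ge0\}$. The variable $n_0$ has mean at least $gN/2$ and variance at most $N\Lambda$. So
$$p:=\mathbf P(A^c)\le C\Lambda/N\le\tfrac12 .$$
For $n\in A$, let $\Psi_n$ be the normalised symmetric state with $n_j$ particles in $u_j$, $j\ge0$. These states are orthonormal. With $\mathbf P_A=\mathbf P(\cdot\mid A)$, the Gibbs variational principle gives
$$\delta-\log\Xi\le\mathbf E_A\langle\Psi_n,K\Psi_n\rangle-\operatorname{Ent}(\mathbf P_A),\tag{11}$$
where Ent is the Shannon entropy.

**One-body energy.** By (9),
$$\operatorname{Tr}h\tilde\Gamma=\operatorname{Tr}h\Gamma-2\langle\psi,h\Gamma\psi\rangle+\langle\psi,h\psi\rangle\langle\psi,\Gamma\psi\rangle\le\operatorname{Tr}hb(h)+1 .$$
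Using Lemma 4(i), the one-body part of (11) is therefore at most
$$N\langle\psi,h\psi\rangle+(1+2p)\operatorname{Tr}h\tilde\Gamma\le\operatorname{Tr}hb(h)+C(R+\Lambda).$$

**Entropy.** Let $S(x)=(1+x)\log(1+x)-x\log x$. The variable $I=-\log\mathbf P(n)$ has mean $\sum_jS(m_j)$. Write $m_j=b(x_j)$, so that $x_j\ge\lambda_j$ by (10). Then
$$\operatorname{Var}I=\sum_j\Big(\frac{x_j/2}{\sinh(x_j/2)}\Big)^2\le Ct_{1/2}\le CN .$$
By Cauchy–Schwarz,
$$\operatorname{Ent}(\mathbf P_A)=\mathbf E_AI+\log(1-p)\ge\sum_jS(m_j)-C\sqrt{Np}-1 .$$
By (10), $\sum_j S(m_j)$ is at least $\operatorname{Tr}S(b(h))$ minus its $R+1$ largest terms. By concavity, these terms sum to at most $(R+1)S(N/(R+1))$. Hence
$$\operatorname{Ent}(\mathbf P_A)\ge\operatorname{Tr}S(b(h))-CR\log(2+N/R)-C\Lambda .$$

**Interaction.** With $f(x)=e^{\mathrm i\xi\cdot x}$ we have
$$Q=\frac1{2N}\int|Y_\xi|^2\,\hat v(d\xi),\qquad Y_\xi=\sum_jf(x_j)-\operatorname{Tr}fb(h).$$
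Complete $(u_j)$ to an orthonormal basis and put $f_{ij}=\langle u_i,fu_j\rangle$. Distinct one-particle moves lead to orthogonal states, so
$$\|Y_\xi\Psi_n\|^2=\Big|\sum_{j\ge0}n_jf_{jj}-\operatorname{Tr}fb(h)\Big|^2+\sum_{i\ne j}|f_{ij}|^2(n_i+1)n_j .$$
The choice of $\psi$ gives $\operatorname{Tr}fb(h)=Nf_{00}+\operatorname{Tr}(f-f_{00})\Gamma$. So the quantity inside the first modulus equals
$$\sum_{j\ge1}n_j(f_{jj}-f_{00})-\operatorname{Tr}(f-f_{00})\Gamma .$$
Under $\mathbf P$, its mean has modulus at most $2\|\tilde\Gamma-\Gamma\|_1\le4/E$, and its variance is at most $4N\Lambda$.

In the second sum use $n_0\le N$ and the unitarity of $f$. Its expectation on $A$ is at most
$$N+\sum_jm_j^2+N\langle f\psi,\tilde\Gamma f\psi\rangle+N\langle\bar f\psi,\tilde\Gamma\bar f\psi\rangle .$$
Since $\psi$ is real, $\langle f\psi,hf\psi\rangle=\langle\psi,h\psi\rangle+a|\xi|^2$. So (9) gives
$$\langle f\psi,\tilde\Gamma f\psi\rangle\le2\langle f\psi,\Gamma f\psi\rangle+2\langle\psi,\Gamma\psi\rangle\le\frac{C(R/N+a|\xi|^2)}{E^2},\tag{12}$$
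and likewise for $\bar f$. Integrating against $\hat v$,
$$\mathbf E_A\langle\Psi_n,Q\Psi_n\rangle\le C\big[\Lambda+(a+R/N)E^{-2}\big].$$

Insert the three estimates into (11) and use $\operatorname{Tr}hb(h)-\operatorname{Tr}S(b(h))=-\log\Xi$. ∎

## 5. Proof of Theorem 1

**(a)** Suppose $g>0$, and fix $E=1/J$. By (5), $\liminf N_E/N\ge g$. Also $R(E)\le e\,t_J$. Apply (8), divide by $N$, and let $N\to\infty$ and then $J\to\infty$. Since $\alpha_J\to0$, we get $\delta=o(N)$.

Suppose $g=0$, so that $t_1\ge cN$. Fix $J$ and let $B$ be the event
$$X_\ell=\lfloor t_\ell/\ell\rfloor\ \ (2\le\ell\le J),\qquad X_\ell=0\ \ (\ell>J),\qquad\mathfrak N=N .$$
On $B$ we have $X_1=t_1+T_J+O(J^2)$. Stirling's formula gives $\log\mathsf P(B)\ge-CT_J-o(N)$.

Given $B$, the loops are independent. The mean of $\eta_u$ is then within $2T_J+O(J^2)$ of $N\rho_N$ in total variation, and $\int e^{\mathrm i\xi\cdot x}d\eta_u$ has variance at most $JN$. Hence $\mathsf E[\mathcal Q\mid B]\le CT_J+o(N)$. Jensen's inequality and (6) give $\delta\le CT_J+o(N)$. By (5), $\delta=o(N)$.

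The limit formula follows from Lemma 4 and $\sum_{\ell>J}t_\ell/\ell\le N/J$.

**(b)** Apply Lemma 5 with $F=\ell X_\ell$ and $M=\ell$.

**(c)** Apply Lemma 6 with $E\to0$ sufficiently slowly. By (5), $\limsup N_E/N\le g$.

**(d)** Here $V_N\ge c$, so $t_1\ge cN$ and $t_\ell\le Ne^{-c(\ell-1)}$. For $|y|\le\pi$, the function $\varphi(y)=\mathsf Ee^{\mathrm iy\mathfrak N}$ therefore satisfies
$$|\varphi(y)|\le e^{-cNy^2},\qquad\varphi(y)=\exp\Big(\mathrm iyN-\tfrac12y^2\sum_\ell\ell t_\ell+O(N|y|^3)\Big).$$
Fourier inversion gives $\sup_m\mathsf P(\mathfrak N=m)\le CN^{-1/2}$ and $\mathsf P(\mathfrak N=N)\ge cN^{-1/2}$.

Write $F=\int e^{\mathrm i\xi\cdot x}d\eta_u=\sum_\omega f(\omega)$, where $|f|\le\ell$. The Mecke formula gives
$$\mathsf E\big[|F-\mathsf EF|^2e^{\mathrm iy\mathfrak N}\big]=\varphi(y)\Big[\int|f|^2e^{\mathrm iy\ell}d\nu+\int f(e^{\mathrm iy\ell}-1)d\nu\int\bar f(e^{\mathrm iy\ell}-1)d\nu\Big].$$
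The bracket is $O(N+N^2y^2)$, uniformly in $\xi$ and $u$. Fourier inversion now yields $\mathsf E[\mathcal Q\mid\mathfrak N=N]\le C$. By Jensen's inequality, $e^{-\delta}\ge cN^{-1/2}$. So (7) gives
$$\gamma_N(x,y)\le C\sum_{r\ge1}(4\pi ar)^{-d/2}e^{-cr-|x-y|^2/(4ar)}\le Ca^{-d/2}e^{-c|x-y|/\sqrt a}.$$
Young's inequality gives $\|\gamma_N\|\le C$. ∎

## 6. The law of the long loops

In this section assume $g>0$ and (S1). Put
$$\theta=N^{-1/42}q,\qquad M=\lfloor1/\theta\rfloor .$$
Then $\theta\to0$ and $M=o(N)$. Call a loop *long* if its length exceeds $M$, and *short* otherwise.

### 6.1 Consequences of (S1)

Integration by parts gives, for $0<u\le\varepsilon\le1$,
$$\sum_{\lambda_j\le\varepsilon}\frac1{\max(\lambda_j,u)}=\frac{R(\varepsilon)}\varepsilon+\int_u^\varepsilon\frac{R(E)}{E^2}dE\le C\Big(\frac1u+N\sqrt\varepsilon\Big).\tag{13}$$
Thus $N_\varepsilon-N_E\le C(1/E+N\sqrt\varepsilon)$. Together with (5), this gives
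$$N_E=gN+o(N)\quad\text{whenever }1/N\ll E\ll1 .\tag{14}$$
Similarly, $\sum_{J<\ell\le M}t_\ell\le\sum_{\lambda_j\le\varepsilon}\min(M,1/\lambda_j)+e^{-J\varepsilon}N$. So (13) gives
$$\lim_{J\to\infty}\limsup_{N\to\infty}\frac1N\sum_{J<\ell\le M}t_\ell=0 .\tag{15}$$

Apply Proposition 7 with $E=N^{-10/21}$. By (S1),
$$R\le CN^{2/7},\qquad\Lambda\le C(N^{-1}E^{-2}+E^{-1/2})\le CN^{5/21}.$$
Since $\theta N=N^{13/42}+aN^{41/42}$, we obtain
$$\delta\le C\big(N^{2/7}\log N+aN^{20/21}\big),\qquad\delta+\log N=o(\theta N).\tag{16}$$

### 6.2 One dominant eigenvalue for every field

**Lemma 8.** Let $h'>0$ have eigenvalues $\lambda'_0\le\lambda'_1\le\cdots$, with $e^{-uh'}$ of trace class for all $u>0$. Let
$$U=W_0e^{-h'/p}\cdots W_{p-1}e^{-h'/p}$$
with arbitrary unitaries $W_m$. Then there is $z_0\in\mathbb C$ with $|z_0|<1$ such that $y_\ell=\operatorname{Tr}U^\ell-z_0^\ell$ satisfies, for all $\ell\ge1$,
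$$|y_\ell|\le\operatorname{Tr}e^{-\ell h'},\qquad|y_\ell|\le\sum_{j\ge1}e^{-\ell\lambda'_j/2}.$$

*Proof.* List the eigenvalues $z_0,z_1,\dots$ of $U$ by decreasing modulus, with algebraic multiplicity, padding with zeros if necessary. By Lidskii's theorem, $y_\ell=\sum_{j\ge1}z_j^\ell$. Exterior powers are multiplicative, so
$$|z_0\cdots z_m|\le\|\wedge^{m+1}U\|\le e^{-(\lambda'_0+\dots+\lambda'_m)} .$$
In particular all $|z_j|<1$. For $m\ge1$ we have $|z_1\cdots z_m|\le|z_0|$, and therefore
$$|z_1\cdots z_m|^2\le|z_0z_1\cdots z_m|\le e^{-(\lambda'_1+\dots+\lambda'_m)} .$$
If all partial products of one decreasing nonnegative sequence are bounded by those of another, the same holds for their sums of $\ell$-th powers [Si, Chapter 1]. Apply this to the two displays. ∎

### 6.3 A local limit theorem

Let $\Omega_1,\dots,\Omega_k\subset\Omega$ be disjoint open sets. Let $h_i$ be the Dirichlet restriction of $h$ to $\Omega_i$, with eigenvalues $\lambda_{i,j}\ge\lambda_j$, $j\ge0$. Assume
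$$\lambda_{i,1}\ge cq\quad\text{for all }i.\tag{17}$$
A long loop contained in $\Omega_i$ has *type* $i$. All other loops have type 0. Let $\mathfrak N_i$ be the total length of the loops of type $i$.

**Proposition 9.** Fix $r\ge1$, $\varepsilon>0$ and $I\subset\{1,\dots,k\}$. Let $n_1,\dots,n_k\ge0$ be integers with sum at most $N$. For $i\in I$, let $\ell_{i1},\dots,\ell_{ir}$ be integers with
$$\ell_{ij}\ge\varepsilon N,\qquad\sum_j\ell_{ij}\le n_i-\varepsilon N.\tag{18}$$
Let $A=\{\mathfrak N_i=n_i\text{ for }1\le i\le k\}$. Let $T$ count the families $(\omega_{ij})$ of distinct loops in which $\omega_{ij}$ has type $i$ and length $\ell_{ij}$. Then, uniformly in the $n_i$ and $\ell_{ij}$,
$$\Big|\mathbb E_N[T1_A]\prod_{i,j}\ell_{ij}-\mathbb P_N(A)\Big|\le e^{-c\theta N}.$$

*Proof.* **Step 1: decoupling the loops.** Let $\mathcal Q_p$ be the Riemann sum for $\mathcal Q$ at the times $m/p$, $0\le m<p$. Let $\sigma_0,\dots,\sigma_{p-1}$ be independent, measurable, centred real Gaussian fields with covariance $v(x-y)/(pN)$. Then
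$$e^{-\mathcal Q_p}=\mathrm E_\sigma\Big[\Theta\prod_{\omega\in\eta}e^{\mathrm i\sigma(\omega)}\Big],\qquad\sigma(\omega)=\sum_{j<\ell(\omega)}\sum_{m<p}\sigma_m\big(\omega(j+m/p)\big),$$
where $\Theta=\exp(-\mathrm iN\sum_m\int\sigma_m\rho_N)$ has modulus one.

Fix $\sigma$. For $0\le i\le k$, let $\log\Xi_i$ be the $\nu$-mass of the loops of type $i$, so that $\Xi=\prod_i\Xi_i$. Put
$$G_i(m)=\Xi_i\,\mathsf E\Big[1\{\mathfrak N_i=m\}\prod_{\omega\text{ of type }i}e^{\mathrm i\sigma(\omega)}\Big].$$
Clearly $|G_i(m)|\le\Xi_i$. For $i\ge1$ and $|x|\le1$, the Poisson exponential formula and Feynman–Kac give
$$\sum_mG_i(m)x^m=\exp\Big(\sum_{\ell>M}\frac{x^\ell}\ell\operatorname{Tr}U_i^\ell\Big),\qquad U_i=\prod_{m<p}\big(e^{\mathrm i\sigma_m}e^{-h_i/p}\big).\tag{19}$$

**Step 2: an estimate uniform in the field.** Fix $i\ge1$, and take $z_0$ and $y_\ell$ from Lemma 8 applied to $U_i$. Put $s=\theta/4$. Since $\theta\le\lambda_{i,1}$,
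$$\sum_{\ell>M}e^{s\ell}|y_\ell|\le\tau:=\sum_{j\ge1}\sum_{\ell>M}e^{-\ell\lambda_{i,j}/4}.$$
We claim $\tau=o(N)$. Fix $\varepsilon'\in(0,1]$. By (13), the eigenvalues $\lambda_{i,j}\le\varepsilon'$ contribute at most $C(1/\theta+N\sqrt{\varepsilon'})$. The others contribute at most $(4/\varepsilon')e^{-(M/4-1)\varepsilon'}t_1=o(N)$. This proves the claim.

Multiplying (19) by $1-z_0x$ gives the function
$$\Phi(x)=\exp\Big(-\sum_{\ell\le M}\frac{(z_0x)^\ell}\ell+\sum_{\ell>M}\frac{y_\ell x^\ell}\ell\Big).$$
It is analytic in $|x|<e^s$ and continuous on the closed disc. We have $e^{sM}<2$ and $e^{s\ell}\le1+s\ell e^{s\ell}$. The first bound of Lemma 8 gives $\sum_{\ell>M}|y_\ell|/\ell\le\log\Xi_i$. Therefore
$$|\Phi(x)|\le CN^2\,\Xi_i\,e^{s\tau}\qquad(|x|=e^s).$$
The $m$-th Taylor coefficient of $\Phi$ is $G_i(m)-z_0G_i(m-1)$. Cauchy's estimate and $\tau=o(N)$ give
$$|G_i(m)-z_0G_i(m-1)|\le CN^2\,\Xi_i\,e^{-s\varepsilon N/2}\qquad(m\ge\varepsilon N).$$
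Also $|\operatorname{Tr}U_i^\ell-z_0^\ell|\le\tau e^{-s\varepsilon N}$ for $\ell\ge\varepsilon N$. Telescoping under (18), we get for $i\in I$
$$\Big|G_i\Big(n_i-\sum_j\ell_{ij}\Big)\prod_j\operatorname{Tr}U_i^{\ell_{ij}}-G_i(n_i)\Big|\le\Xi_i\,e^{-c\theta N}.\tag{20}$$
Neither $c$ nor the required size of $N$ depends on $\sigma$ or $p$.

**Step 3: integrating out the field.** Put $n_0=N-\sum_{i\ge1}n_i$. Loops of different types are independent under $\mathsf P$, so
$$\Xi\,\mathsf E\big[e^{-\mathcal Q_p}1_A1\{\mathfrak N=N\}\big]=\mathrm E_\sigma\Big[\Theta\prod_{i=0}^kG_i(n_i)\Big].$$
Insert the factor $T\prod\ell_{ij}$ on the left. By the Mecke formula, this replaces $G_i(n_i)$, for each $i\in I$, by the first expression in (20). The right side changes by at most $C\,\Xi\,e^{-c\theta N}$.

Let $p\to\infty$, using path continuity and bounded convergence. By (6), the difference in the proposition is at most $Ce^{\delta-c\theta N}$. Now use (16). ∎

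**Corollary 10.** Suppose $\mathfrak N_i/N\to g_i$ in probability for $1\le i\le k$. Suppose also that, with probability tending to one, no long loop has type 0. Then the conclusion of Theorem 3(b) holds.

*Proof.* Let $I=\{i:g_i>0\}$. Within each type $i\in I$, sample $r$ loops without replacement, with probabilities proportional to length. Record length 0 if no loop remains. The probability that $A$ occurs and that the sampled lengths are $(\ell_{ij})$ equals
$$\mathbb E_N[T1_A]\prod_{i,j}\frac{\ell_{ij}}{n_i-\ell_{i1}-\dots-\ell_{i,j-1}} .$$
Under (18), Proposition 9 shows that this is
$$\mathbb P_N(A)\prod_{i,j}\frac1{n_i-\ell_{i1}-\dots-\ell_{i,j-1}}+O(e^{-c\theta N}).$$
The main term describes independent discrete uniform stick-breakings of the $\mathfrak N_i$. Under that law, (18) has probability tending to one as $N\to\infty$ and then $\varepsilon\to0$. There are only polynomially many values of $(n_i,\ell_{ij})$, so the two laws are $o(1)$ apart in total variation.

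The unsampled long loops have expected total length at most $(2^{-r}+o(1))N$. Each short loop has length at most $M=o(N)$. Let $r\to\infty$. ∎

## 7. Proof of Theorem 2

By (16), Lemma 6 applies with $E=\theta$. By (S2) and (14), $P_0=|\phi\rangle\langle\phi|$ and $N_\theta=gN+o(N)$. This proves the statement about $\gamma_N$.

Take $k=1$ and $\Omega_1=\Omega$ in Section 6.3. By (15), $\sum_{\ell\le M}t_\ell=(1-g)N+o(N)$. Lemma 5 and (16) then give $\mathfrak N_1/N\to g$ in probability. Corollary 10 gives the PD(1) law.

It remains to check the three cases. Note that $a^{-d/2}\le CN$, so $q\le Ca$ when $d\ge3$.

*Case 1.* By (3), $R(1)\le e\,t_1\le C$. By tightness, every subsequence has a further subsequence along which $a$ has a positive limit and $v*\rho_N-\mu_N$ converges uniformly. The eigenvalues of $h$ then converge. The limit operator has a simple ground state because $\Omega$ is connected. Hence $\lambda_1>\lambda_1-\lambda_0\ge c$.

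*Case 2.* Here $\rho_N$ is constant and $h=-a\Delta+\lambda_0$. So $\lambda_1\ge ca$ and $R(E)\le C(1+E/a)^{d/2}$.

*Case 3.* We have $\mu_N<\epsilon_0$ and $\lambda_1\ge c\epsilon_0\ge ca$. If $R(E)\ge2$, then $E\ge c\epsilon_0$, and (3) gives $R(E)\le e\,t_{1/E}\le C(E/a)^{d/2}$. ∎

## 8. Proof of Theorem 3

**Step 1: the spectrum in each well.** Choose small balls or annuli $\Omega_i\supset\mathcal C_i$ with disjoint closures in $\Omega$. By Lemma 4(ii), we may assume $c\le D^2V_N\le C$ on each ball and $c\le\partial_r^2V_N\le C$ on each annulus. Let $R_i$ be the eigenvalue counting function of $h_i$.

On a ball, $V_N$ has a minimiser $x_N\to\mathcal C_i$. A test function of width $\sqrt\hbar$ gives $0<\lambda_{i,0}\le V_N(x_N)+C\hbar$. Hence $\lambda_{i,0}\to0$ and $V_N\ge-C\hbar+c|x-x_N|^2$ on the ball. Comparison with a harmonic oscillator gives
$$R_i(E)\le C(1+E/\hbar)^d .\tag{21}$$
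By [BL, Theorems 6.1 and 4.1], a Dirichlet operator $-\hbar^2\Delta+W$ on a convex domain with $D^2W\ge2\omega^2$ has spectral gap at least $2\omega\hbar$. So $\lambda_{i,1}\ge c\hbar\ge cq$.

On an annulus, the substitution $u\mapsto ru$ gives
$$h_i\ge h^{\rm rad}\otimes1+ca\,1\otimes(-\Delta_{S^2}),\qquad h^{\rm rad}=-a\partial_r^2+V_N>0 ,$$
with equality on radial functions. The preceding argument applies to $h^{\rm rad}$ in dimension one. It gives $\lambda_{i,0}\to0$ and $\lambda_{i,1}\ge ca\ge cq$. For $E\le1$ it also gives
$$R_i(E)\le C(1+E/\hbar)(1+E/a)\le C(1+E/a)^{3/2}.\tag{22}$$
Thus (17) holds.

**Step 2: decoupling the wells.** Let $h^D=\bigoplus_ih_i$, with eigenvalues $\lambda_j^D$. Fix $E_*\in(0,1)$ with $\{V\le4E_*\}\subset\bigcup_i\Omega_i$. We claim
$$0\le\lambda^D_j-\lambda_j\le e^{-c/\hbar}\quad\text{whenever }\lambda_j\le E_* .\tag{23}$$
This is Agmon's argument. Let $F=\sqrt{E_*/2}\,\min(1,\operatorname{dist}(\cdot,\{V\le3E_*\}))$. A normalised real eigenfunction $u$ of $h$ with eigenvalue $\lambda\le E_*$ satisfies
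$$\int\big(V_N-\lambda-|\nabla F|^2\big)e^{2F/\hbar}u^2\le0 .$$
The bracket is at least $E_*$ on $\{V>3E_*\}$. Elsewhere it is at least $-2E_*$, and $F=0$. Hence $\int_{\{V\ge4E_*\}}u^2\le e^{-c/\hbar}$.

There are at most $e\,t_1\le C\hbar^{-d}$ such eigenfunctions. So the same bound, with a smaller $c$, holds for every unit vector in their span. Take a smooth partition $\zeta^2+\tilde\zeta^2=1$ with $\zeta\in C_c^\infty(\bigcup_i\Omega_i)$ equal to one on $\{V\le4E_*\}$. For such unit vectors, the IMS formula and $h>0$ give
$$\langle\zeta u,h\zeta u\rangle\le\langle u,hu\rangle+Ce^{-c/\hbar},\qquad\|\zeta u\|^2\ge1-e^{-c/\hbar}.$$
The min–max principle proves (23).

It follows that $R(E)\le\sum_iR_i(E+a)$ for $E\le E_*$, while $R(1)\le C\hbar^{-d}\le CN$. With (21) and (22), this proves (S1).

If $k=1$, then (23) also gives (S2), and Theorem 2 proves (a) and (b). The ground state concentrates on $\mathcal C$ because $\int V\phi^2\le\lambda_0+o(1)\to0$.

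**Step 3: part (c).** If $\mathcal C$ is finite, then $R(E)\le C(1+E/\hbar)^d\le C(1+NE^2)$ for $E\le1$. Apply Proposition 7 with $E=\hbar$, as (14) allows. Then $R\le C$, $\hbar^{-2}\le CN$ and $\Lambda\le C\log N$. So $\delta\le C\log N$.

Conversely, $R(\hbar)\,b(\lambda_0)\ge gN/2$ gives $\lambda_0\le C/N$. Under $\mathsf P$, the variable $\mathfrak N$ is distributed as a sum of independent geometric variables with ratios $e^{-\lambda_j}$. Hence
$$e^{-\delta}\le\mathsf P(\mathfrak N=N)\le1-e^{-\lambda_0}\le C/N .$$

**Step 4: part (b) for $k\ge2$.** Now $N\asymp\hbar^{-d}$ and $q\ll\hbar$. We have $\delta=o(1/\hbar)$: use Step 3 if $\mathcal C$ is finite, and (16) with $d=3$ otherwise. Splitting the spectrum at $E_*$ and using (23),
$$0\le t_u-\operatorname{Tr}e^{-uh^D}\le e^{-c/\hbar}\qquad(1/\hbar\le u\le4N).\tag{24}$$
By (6), a long loop of type 0 occurs with probability at most $Ne^{\delta-c/\hbar}\to0$.

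The relative entropy of $\mathbb P_N$ with respect to $\mathsf P$ is $\delta-\mathbb E_N\mathcal Q$, and it is nonnegative. Therefore
$$\mathbb E_ND(\eta_0/N-\rho_N)\le2\delta/N\to0 .$$
Because $\hat v$ has a strictly positive density, $D(m-\rho)\to0$ for probability measures $m$ forces their Fourier transforms to converge locally in measure. By Parseval's identity on Schwartz functions, this gives weak convergence. So
$$\eta_0/N\to\rho\quad\text{weakly, in probability.}\tag{25}$$

In particular $\eta_0(\Omega_i)/N\to\sum_\ell\rho^{(\ell)}(\Omega_i)+g_i$, since $\rho(\partial\Omega_i)=0$. By Lemmas 4 and 5, (15) and (16), the contribution of the short loops converges to $\sum_\ell\rho^{(\ell)}(\Omega_i)$. Thus $\mathfrak N_i/N\to g_i$, and Corollary 10 proves (b).

**Step 5: part (a) for $k\ge2$.** Let $\phi_i\ge0$ be the ground state of $h_i$, and put $\Pi=\sum_i|\phi_i\rangle\langle\phi_i|$. As in Step 2, $\phi_i^2$ concentrates on $\mathcal C_i$.

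Extend $e^{-uh^D}$ by zero. The kernels satisfy $0\le e^{-uh^D}(x,y)\le e^{-uh}(x,y)$, so (24) gives
$$\|e^{-uh}-e^{-uh^D}\|_{\rm HS}^2\le t_{2u}-\operatorname{Tr}e^{-2uh^D}\le e^{-c/\hbar}\qquad(1/\hbar\le u\le2N).\tag{26}$$
Let $P_0=1(h\le\theta)$, and choose $u$ with $1/q\ll u\ll1/\theta$. By (17) and (26),
$$\|(1-\Pi)P_0\|\le u\theta+e^{-c/\hbar}+e^{-cqu}\to0 .$$
In particular $P_0$ has rank at most $k$. Lemma 6 and (14) now give
$$\|\gamma_N-\Pi\gamma_N\Pi\|=o(N),\qquad\operatorname{Tr}\Pi\gamma_N=gN+o(N).$$

For any closed neighbourhood $W$ of $\mathcal C_i$ we have $\langle\phi_i,\gamma_N\phi_i\rangle\le\mathbb E_N\eta_0(W)+o(N)$. Use (25) and shrink $W$ to get $\limsup N^{-1}\langle\phi_i,\gamma_N\phi_i\rangle\le g_i$. Since $\sum_ig_i=g$, each of these diagonal entries converges to $g_i$.

Finally let $i\ne j$. Pointwise, $\phi_j\le e^{\lambda_{j,0}/\hbar}e^{-h/\hbar}\phi_j$. Also $\langle\phi_i,e^{-uh^D}\phi_j\rangle=0$. So (7) and (26) give
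$$0\le\langle\phi_i,\gamma_N\phi_j\rangle\le N\exp\big(\delta+\lambda_{j,0}/\hbar-c/\hbar\big)\to0 .$$
This proves (a). ∎

## 9. Examples

Let $a\to0$ throughout.

**Both phases occur at every coupling.** From $V\ge0$ and $|v*\rho|\le v(0)$ we get $V\ge(w-2v(0))_+$. Hence $g>0$ whenever
$$\chi>\sum_\ell(4\pi\ell)^{-d/2}\int_\Omega e^{-\ell(w-2v(0))_+}.\tag{27}$$
For $d\ge3$ the right side is finite, and it tends to $\rho_w$ as $v(0)\to0$. If $\min V=0$, then $|V-w|\le2v(0)$. For small $\chi$ this contradicts $\alpha_1\le1$, so Theorem 1(d) applies there.

In the next two examples, $\Omega=\mathbb R^3$, $\rho_w<\chi<\infty$, and $v=\varepsilon G$ with $G(x)=e^{-|x|^2}$. The coupling $\varepsilon>0$ is small and fixed, so $g>0$ by (27).

**Condensation on a sphere.** Let $w=|x|^4$, a trap admitted in [BKV]. As $\varepsilon\to0$, the measure $\rho$ tends to a radially decreasing density plus an atom at the origin. The integral of $\Delta G$ over each centred ball is negative, and $\Delta G(0)<0$. So $\int\Delta G\,d\rho<0$ for small $\varepsilon$.

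Write $V=y^2+\varepsilon f(y)-\mu$ with $y=|x|^2$. The function $G*\rho$ is radial and bounded in $C^4$, so $f''$ is bounded on $[0,1]$ uniformly in $\varepsilon$. Thus $\partial_y^2V>0$ on $[0,1]$, and all zeros of $V$ have $y<1$. Moreover $f'(0)=\frac16\int\Delta G\,d\rho<0$.

Hence $\mathcal C$ is one non-degenerate sphere of positive radius. By Theorem 3 the gas has ODLRO, the condensate lies on this sphere, and the long cycles follow PD(1). This is the behaviour anticipated in [DS, Remark 6], here for a quartic trap.

**Fragmentation.** Let $w\in C^2$ be even, with exactly two zeros $\pm x_0$, both non-degenerate. Then $V$ is even and $C^2$-close to $w$. So $\mathcal C$ consists of two non-degenerate points, and uniqueness of $\rho$ gives $g_1=g_2=g/2$.

Thus $\gamma_N$ has two eigenvalues asymptotic to $gN/2$, and the long cycles form two independent PD(1) partitions of mass $g/2$ each. In an ideal gas, two asymptotically degenerate levels lead instead to the Poisson–Dirichlet law with parameter 2 [Su]. The interaction fixes the mass in each well and thereby changes the limit law.

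## References

- [ACK] S. Adams, A. Collevecchio, W. König, *A variational formula for the free energy of an interacting many-particle system*, arXiv:1003.1393.
- [BCMP] G. Benfatto, M. Cassandro, I. Merola, E. Presutti, *Limit theorems for statistics of combinatorial partitions with applications to mean field Bose gas*, J. Math. Phys. 46 (2005).
- [BKV] T. Bai, W. König, Q. Vogel, *Proof of off-diagonal long-range order in a mean-field trapped Bose gas via the Feynman–Kac formula*, Electron. J. Probab. 30 (2025); arXiv:2408.02270.
- [BL] H. J. Brascamp, E. H. Lieb, J. Funct. Anal. 22 (1976), 366–389.
- [BS] G.-C. Bae, J. Seok, *Measure-valued free-energy minimizers for trapped bosons with repulsive Coulomb interaction*, arXiv:2608.26900.
- [BU] V. Betz, D. Ueltschi, *Spatial random permutations and Poisson–Dirichlet law of cycle lengths*, Electron. J. Probab. 16 (2011).
- [DNN] A. Deuchert, P. T. Nam, M. Napiórkowski, *The Gibbs state of the mean-field Bose gas*, arXiv:2501.19396.
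- [DNR] A. Deuchert, M. Napiórkowski, B. Ruba, *Random field approximation and local counting statistics for the weakly interacting thermal Bose gas*, arXiv:2609.12804.
- [DS] A. Deuchert, R. Seiringer, *Semiclassical approximation and critical temperature shift for weakly interacting trapped bosons*, arXiv:2009.00992.
- [DV] M. Dickson, Q. Vogel, *Formation of infinite loops for an interacting bosonic loop soup*, Electron. J. Probab. 29 (2024).
- [FKSS] J. Fröhlich, A. Knowles, B. Schlein, V. Sohinger, *A path-integral analysis of interacting Bose gases and loop gases*, arXiv:2001.11714.
- [Gi] J. Ginibre, *Some applications of functional integration in statistical mechanics*, Les Houches lectures, 1970.
- [HO] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, Phys. Rev. A 16 (1977), 1782–1785.
- [Kö] W. König, *The free energy of the interacting Bose gas: a variational description with loops and interlacements*, arXiv:2604.14318.
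- [KVZ] W. König, Q. Vogel, A. Zass, *Off-diagonal long-range order for the free Bose gas via the Feynman–Kac formula*, Ann. Appl. Probab. 35 (2025).
- [OA] OpenAI, *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.
- [QT] A. Quitmann, L. Taggi, *Macroscopic loops in the Bose gas, Spin O(N) and related models*, arXiv:2201.04047.
- [Si] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.
- [Su] W. Sun, *Macroscopic Feynman cycles and Poisson–Kingman universality in Bose condensation*, arXiv:2607.04264.
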